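# The bulk burning rate for systems up to a bounded error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study KPP flames with an arbitrary Lewis number in a steady incompressible flow with a bounded stream function. The flow need not be periodic. We prove that in a strip the mass of burnt fuel differs from its value at $\mathrm{Le}=1$ by a bounded amount, uniformly in time. In a periodic flow the averaged burning rate is then $c_*-\frac{3\log t}{2\lambda_*t}+O(1/t)$, which sharpens the upper bound $c_*+o(1)$ of Kiselev and Ryzhik. In the whole space, in any dimension, flames with different Lewis numbers stay a bounded distance apart, and the temperature is uniformly bounded.

## 1. Introduction

A premixed flame in a prescribed flow $u$ is often modelled by a system for the temperature $T$ and the fuel concentration $n$:
$$
T_t+u\cdot\nabla T=\Delta T+g(T)n,\qquad n_t+u\cdot\nabla n=\mathrm{Le}^{-1}\Delta n-g(T)n,\qquad x\in\mathbb R^d. \tag{1}
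$$
Here $0<\mathrm{Le}<\infty$, and the units make the thermal diffusivity and $g'(0)$ equal to one. The reaction is locally Lipschitz and of KPP type: for some $\alpha>0$,
$$
T-CT^{1+\alpha}\le g(T)\le T,\qquad \inf_{T\ge\vartheta}g(T)>0\quad\text{for every }\vartheta>0. \tag{2}
$$
If $\mathrm{Le}=1$ and $T+n=1$, then (1) is a single KPP equation. For other Lewis numbers the comparison principle is lost.

Kiselev and Ryzhik [12] proved that in a periodic flow the long-time average of the burning rate is at most the minimal front speed $c_*$ of the single equation. For shear flows, traveling fronts were later constructed for all Lewis numbers [11], and propagation with heat loss was studied in [3]. More is known when $u=0$. Chen and Qi [7] showed that for $d=1$ and $g(T)=T$ the front has Bramson's logarithmic delay [6]. The $\log\log t$ temperature bound of Collet and Xin [8] was made uniform by La, Roquejoffre and Ryzhik [13]; see [16] for extensions by Leontev–Ryzhik and by Wang.

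For a single equation, the logarithmic delay is known in periodic media [10, 15]. In general media, Zlatoš [17] showed that the nonlinearity affects propagation only through time shifts $o(t)$. We know of no published estimate beyond leading order for the flame position in (1) when $u\not\equiv0$ and $\mathrm{Le}\ne1$. We show here that the Lewis number changes this position by $O(1)$, even in flows where the position itself has no explicit asymptotics.

We assume that $u\in C^1$ is time-independent, that $u$ and $\nabla u$ are bounded, and that
$$
u_j=\sum_i\partial_i\mathcal B_{ij}\quad\text{with }\mathcal B\text{ bounded and skew-symmetric}. \tag{3}
$$
For $d=2$ this says that the stream function is bounded. Every periodic incompressible flow of mean zero satisfies (3). The initial data are attached to a nonempty closed set $A$: for some $R$,
$$
0\le T_0\le C\mathbf 1_A,\qquad 1-\mathbf 1_A\le n_0\le1,\qquad \inf_{a\in A}\int_{B_R(a)}T_0>0. \tag{4}
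$$
The solution is global, with $0\le n\le 1$ and $0\le T\le Ce^t$.

In the *front problem*, $d=2$ and $u,T_0,n_0$ are $H$-periodic in $x_2$. The pair $(T_0,n_0)$ equals $(1,0)$ for $x_1\le-a_0$ and $(0,1)$ for $x_1\ge a_0$, so we may take $A=\{x_1\le a_0\}$. With $D=\mathbb R\times[0,H]$, the bulk burning rate and its average are
$$
V(t)=\frac1H\int_Dg(T)n\,dx,\qquad \langle V\rangle_t=\frac1t\int_0^tV(s)\,ds=\frac1{tH}\int_D(n_0-n(t))\,dx .
$$
The last equality holds because (3) makes the flux of $u$ through a cross-section vanish.

**Theorem 1.** *Let $V$ and $\tilde V$ be the burning rates of two front problems in the same flow, with any two Lewis numbers and any two reactions satisfying (2). Then $V$ is bounded, and*
$$
|\langle V\rangle_t-\langle\tilde V\rangle_t|\le C/t\qquad\text{for all }t>0 .
$$

In particular, $\tilde V$ may be the burning rate of the single equation.

Suppose now that $u$ is also periodic in $x_1$. Let $k(\lambda)$ be the principal periodic eigenvalue of $e^{\lambda x_1}(\Delta-u\cdot\nabla+1)e^{-\lambda x_1}$. The minimal front speed is $c_*=\min_{\lambda>0}k(\lambda)/\lambda$ [4]. Let $\lambda_*$ be the minimizer.

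**Theorem 2.** *In a periodic flow, for every Lewis number,*
$$
\langle V\rangle_t=c_*-\frac{3}{2\lambda_*}\frac{\log t}{t}+O\Big(\frac1t\Big)\qquad\text{as }t\to\infty .
$$

The estimate of [12] in this setting is $\langle V\rangle_t\le c_*+\varepsilon+C_\varepsilon/t$. The lower bounds on $g$ in (2) are not assumed there.

The third theorem covers all data (4), including compactly supported hot spots.

**Theorem 3.** *In any dimension there is a continuous function $\tau(x)$, depending only on $u$ and $A$, such that every solution of (1)–(4) satisfies*
$$
|n(t,x)-\mathbf 1_{\{t<\tau(x)\}}|+g(T)n\le Ce^{-c|t-\tau(x)|}, \tag{5}
$$
$$
c\,\mathbf 1_{\{t\ge\tau(x)+1\}}\le T(t,x)\le C\min\{1,e^{-c(\tau(x)-t)}\}. \tag{6}
$$
*For each $\vartheta\in(0,1)$, the Hausdorff distance between $\{n(t,\cdot)\le\vartheta\}$ and $\{\tau\le t\}$ is bounded for large $t$.*

Constants $c,C>0$ may depend on $u$, $g$, $\mathrm{Le}$ and the data, but never on $t$ or $x$. We make no claim for unsteady flows or for $\mathrm{Le}=\infty$.

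The main difficulty is that the fuel is slightly depleted ahead of the flame, and the effect of this depletion could accumulate over time. Lemma 4 shows that it does not. Section 2 reduces Theorems 1 and 3 to five lemmas, which are proved in Sections 3–6. Section 7 proves Theorem 2.

## 2. Outline of the proof of Theorems 1 and 3

Put $L=\Delta-u\cdot\nabla$ and $L'=\mathrm{Le}^{-1}\Delta-u\cdot\nabla$. By (3), both are uniformly elliptic operators in divergence form with bounded coefficients; for instance $L=\nabla\cdot((I-\mathcal B)\nabla)$. Their heat kernels $p$ and $p'$ therefore satisfy Aronson's bounds [1] for all $t>0$:
$$
ct^{-d/2}e^{-C|x-y|^2/t}\le p(t,x,y),\,p'(t,x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}. \tag{7}
$$
Solutions of $v_t=Lv$ obey the scale-invariant Harnack and Hölder estimates [2]. If $q$ is bounded, a positive solution of $v_t=Lv+qv$ in $\{t>0\}$ satisfies [2]
$$
v(t,y)\le v(t+s,x)\,e^{C(1+s+|x-y|^2/s)},\qquad t\ge\tfrac12,\ s>0. \tag{8}
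$$

We also use an elementary barrier. Write $\langle y\rangle=(1+|y|^2)^{1/2}$. If $0\le z\le1$ and $z_t\le L'z-\vartheta z$ in $[t-s,t]\times B_R(x)$, then
$$
z(t,x)\le e^{-\vartheta s}+e^{C(1+s)-R}. \tag{9}
$$
This follows by comparison with $e^{-\vartheta s'}+e^{Cs'+\langle y-x\rangle-R}$, where $s'$ is the elapsed time. The same holds for $L$.

All flames will be compared with one reference flame. Fix a smooth function $h$ with $h=0$ on $[0,\frac12]$, $h'>0$ on $(\frac12,1]$ and $h(1)=1$. Let
$$
W_t=LW+f(W),\qquad f(w)=w(1-h(w)),\qquad W(0,\cdot)=W_0\in[0,\tfrac12].
$$
This equation is linear where $W\le\frac12$. Define $\tau(x)$ by $W(\tau(x),x)=\frac12$.

**Lemma 1.** *One can choose $W_0$, depending only on $u$ and $A$, so that the following hold.*

1. *$W_0$ is supported within a bounded distance of $A$, and $W(1,\cdot)\ge c$ on $A$. In the front problem, $W_0$ is $H$-periodic in $x_2$.*
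2. *$W_t>0$. The function $\tau$ is finite, continuous, larger than $4$, and bounded on $A$. Moreover $|\tau(x)-\tau(y)|\le C(1+|x-y|)$.*
3. *There is $\beta_0>0$ such that $W_t\ge2\beta_0W$ wherever $W\le\frac34$.*
4. *There is $\theta\in(0,1)$ such that $W(t+3,x)\le CW(t,x)^\theta$ for $t\ge1$.*

Interior estimates bound $W_t$ and $\nabla W$ for $t\ge\frac12$. Hence there is $\eta\in(0,\frac12)$ such that
$$
t\ge1,\ W(t,x)\ge\tfrac12\quad\Longrightarrow\quad W\ge\tfrac14\ \text{ in }[t-\eta,t]\times B_\eta(x). \tag{10}
$$

The next two lemmas show that the true flame is not ahead of the reference flame.

**Lemma 2.** *For every $\beta\in(0,\beta_0]$ we have $T(t,x)\le C_\beta e^{\beta(t-\tau(x))}$. Moreover, $T(t,x)\le CW(t+2,x)$ when $t+2\le\tau(x)$.*

**Lemma 3.** *There is $\gamma>0$ such that $1-n(t,x)\le CW(t+2,x)^\gamma$.*

Weak absorption bounded by a power of the solution also appears in nonlocal KPP problems [5]. There it is handled with explicit barriers, which are not available in a general flow. We use instead the paths that contribute to $W$ at a point of its front. This is the "spine" familiar from branching processes.

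Fix $x_0$ and put $t_0=\tau(x_0)$. Let $Z$ solve the adjoint problem
$$
-Z_t=\Delta Z+u\cdot\nabla Z+(1-h(W))Z\quad(0<t<t_0),\qquad Z(t_0,\cdot)=\delta_{x_0}.
$$
Then $\rho=2ZW$ is a probability density in $x$ for each $t$.

**Lemma 4.** *For every $\gamma>0$ there is $C_\gamma$, independent of $x_0$, such that $\int_0^{t_0}\!\int\rho\,W^\gamma\,dx\,dt\le C_\gamma$.*

The last lemma converts bounded time delays into bounded distances.

**Lemma 5.** *If $O$ is open and disjoint from $\operatorname{supp}W_0$, then*
$$
\tau(x)\ge\inf_{\partial O}\tau+c\operatorname{dist}(x,\partial O)-C\qquad\text{for }x\in O .
$$

**Proof of Theorem 3 from the lemmas.** Let $r=g(T)n/T\in[0,1]$. By (2) and Lemmas 2 and 3, after decreasing $\gamma$,
$$
1-r\le\min\{1,\,CT^\alpha+1-n\}\le CW(t+2,x)^\gamma .
$$
Thus $T(t+1,x)$ is a supersolution of
$$
v_t=Lv+(1-h(W)-q)v,\qquad q=\min\{1,CW(t+3,x)^\gamma\}.
$$
Also $T(1,\cdot)\ge cW_0$ by (4) and (7). Let $v$ be the solution with $v(0,\cdot)=W_0$.

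Normalize the Feynman–Kac weight for $W(t_0,x_0)$ to a probability measure on paths. Its marginals are $\rho(t,\cdot)$, and $v(t_0,x_0)/W(t_0,x_0)$ is the mean of $\exp(-\int q)$ under it. By Lemma 1(4), $q\le CW^{\gamma\theta}$ for $t\ge1$. Jensen's inequality and Lemma 4 give
$$
T(t_0+1,x_0)\ge c\,v(t_0,x_0)\ge \frac c2\exp\Big(-\int_0^{t_0}\!\!\int\rho q\Big)\ge c'.
$$
So $T\ge c'$ on the graph of $\tau+1$. Since $T_t\ge LT$, the minimum principle gives the lower bound in (6).

Suppose $\sigma=t-\tau(x)$ is large. By Lemma 1(2), we have $g(T)\ge c$ in $[t-\sigma/2,t]\times B_{c\sigma}(x)$. Apply (9) with $s$ a small multiple of $\sigma$ to get $n\le Ce^{-c\sigma}$. Lemma 2 with a small $\beta$ then gives $Tn\le Ce^{-c\sigma/2}$. For $t<\tau(x)$, Lemmas 1(3), 2 and 3 give $T+1-n\le Ce^{-c(\tau(x)-t)}$. This proves (5).

To bound $T$, extend $W$ by zero to $t<0$. With $c$ as in (5), set
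$$
Y(t,x)=\int_{\mathbb R}e^{-c|s|}W(t+s,x)\,ds\le 2/c .
$$
The jump of $W$ at $t=0$ is nonnegative, so (10) gives
$$
Y_t-LY\ge\int_{\mathbb R}e^{-c|s|}f(W(t+s,x))\,ds\ge c'e^{-c|t-\tau(x)|}.
$$
By (5), $T\le\|T_0\|_\infty+CY\le C$. This completes (6).

Finally, (5) gives $\{\tau\le t-C\}\subset\{n(t,\cdot)\le\vartheta\}\subset\{\tau\le t+C\}$. For large $t$, Lemma 5 with $O=\{\tau>t-C\}$ puts the third set within a bounded distance of the first. $\square$

**Proof of Theorem 1.** Use the same $A$, and hence the same $\tau$, for both solutions. The function $\tau$ is periodic in $x_2$ and bounded on $\{x_1\le0\}$. Lemma 1(2), together with Lemma 5 for half-planes, gives
$$
c(x_1'-x_1)-C\le\tau(x')-\tau(x)\le C(x_1'-x_1+1),\qquad x_1'\ge x_1\ge0. \tag{11}
$$
Hence the integral of $e^{-c|t-\tau|}$ over $D\cap\{x_1>0\}$ is bounded uniformly in $t$.

For $x_1<0$ we have $n\le Ce^{-ct}$ by (5), and $n\le e^{Ct+x_1+a_0}$ by comparison. So the integral of $n$ over $D\cap\{x_1<0\}$ is bounded too. Now (5) and (6) give $V\le C$ and
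$$
t\langle V\rangle_t=X(t)+O(1),\qquad X(t)=H^{-1}\big|\{x\in D:\ x_1>0,\ \tau(x)\le t\}\big|. \tag{12}
$$
The function $X$ is the same for both solutions. $\square$

## 3. Proof of Lemma 1

Let $\varphi_y$ be the principal Dirichlet eigenfunction of $-L$ in $B_{R_0}(y)$, with eigenvalue $\Lambda$. Normalize it to have maximum one, and extend it by zero. Testing its equation with $\chi^2/\varphi_y$, where $\chi\in C_c^\infty(B_{R_0}(y))$, gives
$$
\Lambda\int\chi^2=\int\Big(2\chi(I-\mathcal B)\nabla\log\varphi_y\cdot\nabla\chi-\chi^2|\nabla\log\varphi_y|^2\Big)\le C\int|\nabla\chi|^2 .
$$
Fix $R_0$ so that $\Lambda\le\frac12$ for all $y$. The functions $\varphi_y$ are uniformly Lipschitz, so $\int\varphi_y\ge c$.

Set $W_0=\varepsilon_0\sum\varphi_y$, summed over the points of $H\mathbb Z^d$ within distance $H\sqrt d$ of $A$. Outside the front problem take $H=1$. Statement (1) follows from (7). We have $LW_0\ge-W_0/2$ in distributions. Thus $W_0$ is a subsolution for small $\varepsilon_0$, and $W_t>0$.

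We claim that for each $\vartheta>0$ there is $s_\vartheta$, independent of $\varepsilon_0$, such that
$$
t\ge1,\ W(t,x)\ge\vartheta\quad\Longrightarrow\quad W(t+s_\vartheta,\cdot)\ge\tfrac78\ \text{ in }B_1(x). \tag{13}
$$
Fix a large $R$. By (8), $W(t+1,\cdot)\ge a$ in $B_{R+R_0+1}(x)$, where $a=a(\vartheta,R)\in(0,\frac12)$. For $y\in B_{R+1}(x)$, the function $ae^{s/2}\varphi_y$ is a subsolution until its maximum reaches $\frac12$.

Another application of (8) shows that, after a further time depending only on $\vartheta$ and $R$, we have $W\ge c_0$ in $B_{R+1}(x)$. The constant $c_0$ is independent of $\vartheta$ and $R$. From then on $f(W)\ge c(1-W)$ in that ball. Applying (9) to $1-W$, with $s$ and then $R$ large, proves (13).

Choose $\varepsilon_0$ so that $W\le\frac18$ for $t\le s_{1/8}+4$. Statement (2) follows from (1) and (13).

Suppose $\frac12\le W(t,x)\le\frac34$. Then $W(t-\eta,x)\ge\frac14$ by (10), and $W(t-\eta-s_{1/8},x)<\frac18$ by (13). So $W_t(\cdot,x)\ge1/(8s_{1/8})$ at some time between these two. The function $W_t$ is a positive solution of a linear equation with potential $f'(W)$, so (8) gives $W_t(t,x)\ge c$.

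For $t\le4$ the equation is linear, and $LW_0\ge-W_0/2$ gives $W_t\ge W/2$. Thus, for small $\beta_0$, the function $W_t-2\beta_0W$ is nonnegative on the parabolic boundary of $\{1<t<\tau(x)\}$. It solves $v_t=Lv+v$ in this region, so it is nonnegative there. This proves (3).

By (7), $p(4,x,y)\le Cp(1,x,y)^\theta e^{-c|x-y|^2}$ for small $\theta$. Hölder's inequality and $W\le1$ give
$$
W(t+3,x)\le e^4\!\int p(4,x,y)W(t-1,y)\,dy\le C\Big(\int p(1,x,y)W(t-1,y)\,dy\Big)^\theta\le CW(t,x)^\theta .
$$
This is (4). $\square$

## 4. Proof of Lemmas 2 and 3

**Proof of Lemma 2.** Define
$$
\overline W(t,x)=\int_0^te^{\beta(t-s)}W(s,x)\,ds,\qquad S(t,x)=\int_0^{\min(t,\tau(x))}e^{\beta(t-s)}W(s,x)\,ds .
$$
Because the flow is steady,
$$
(\partial_t-L)\overline W=e^{\beta t}W_0+\int_0^te^{\beta(t-s)}f(W(s,x))\,ds\ge S. \tag{14}
$$
Lemma 1(3) and (10) give
$$
S=\overline W\le W/\beta\ \ (t\le\tau),\qquad S\ge ce^{\beta(t-\tau)}\ \ (t\ge\tau),\qquad \overline W\le Ce^{\beta(t-\tau)}\ \ (\text{all }t). \tag{15}
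$$
Thus $(\partial_t-L)\overline W\ge\overline W$ for $t\le\tau$, and $(\partial_t-L)\overline W\ge c_1\overline W$ for $t\ge\tau$, with some $c_1>0$.

Put $U(t,x)=\overline W(t+2,x)$. By (15), it suffices to show that $T\le KU$ for some $K$. Choose $s_0$ and $R$ so that the right side of (9) is at most $c_1$ when $s=s_0$ and $\vartheta=\inf_{T\ge1}g$.

We have $T_0\le CU(0,\cdot)$, $T_t\le LT+T$ and $U_t\ge LU$. Hence, for large $K$, the bound $T\le KU$ holds on $[0,s_0+1]$. If it holds on $[0,t']$ with $t'\ge s_0+1$, then $T\le2KU$ on $[0,t'+\log2]$. We now remove the factor $2$.

Consider a point with $t'\le t\le t'+\log2$, $t+2\ge\tau(x)$ and $\Theta:=T(t,x)>KU(t,x)$. By (15) and Lemma 1(2),
$$
\Theta\ge cK,\qquad T(t-s_0-1,y)\le C\Theta e^{C|x-y|},
$$
with constants independent of $K$. Moreover,
$$
\Theta\le e^{s_0+1}\int p(s_0+1,x,y)\,T(t-s_0-1,y)\,dy .
$$
By (7), the part of this integral outside a ball of fixed radius about $x$ contributes at most $\Theta/2$. So $T(t-s_0-1,\cdot)$ has mass at least $c\Theta$ in that ball.

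The lower bound in (7) now gives $T\ge cK\ge1$ in $[t-s_0,t]\times B_R(x)$, if $K$ is large. By (9), $n(t,x)\le c_1$.

It follows that $r=g(T)n/T$ satisfies $(\partial_t-L)U\ge rU$ wherever $T>KU$. At such points $(\partial_t-L)(T-KU)\le r(T-KU)$. The maximum principle gives $T\le KU$ up to time $t'+\log2$, and induction finishes the proof. $\square$

**Proof of Lemma 3.** Put $w(t,x)=W(t+2,x)$, and suppose $w(t,x)\le\frac12$. Use (8) to pass from $(t-s,y)$ to $(t-s+\varepsilon s,x)$, and then Lemma 1(3) to reach $(t,x)$. For a small fixed $\varepsilon$ this yields
$$
w(t-s,y)\le Ce^{-\beta_0s+C|x-y|^2/s}\,w(t,x),\qquad 0<s\le t. \tag{16}
$$
Let $z$ solve $z_t-L'z=w^\gamma$ with $z(0,\cdot)=w(0,\cdot)^\gamma$. If $\gamma\in(0,1)$ is small, (7) gives
$$
\int p'(s,x,y)e^{C\gamma|x-y|^2/s}\,dy\le C\qquad\text{for all }s>0 .
$$
Duhamel's formula and (16) then show that $z\le Cw^\gamma$ on $\{w\le\frac12\}$.

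On the other hand, $z\ge c$ on $\{w\ge\frac12\}$ by (10) and (7). Also $z(0,\cdot)\ge c$ on $A$. In $\{w<\frac12\}$, Lemma 2 gives
$$
(\partial_t-L')(1-n)=g(T)n\le Cw^\gamma .
$$
Hence $1-n\le Cz\le Cw^\gamma$ in that region. Elsewhere the claim is trivial. $\square$

## 5. Proof of Lemma 4

We need a local version of the Li–Yau inequality [14].

**Lemma 6.** *Let $v>0$ solve $v_t=\Delta v+a(x)\cdot\nabla v+q(t,x)v$ in a neighbourhood of $[0,\frac12]\times\overline B_1$. Then $\frac12|\nabla\log v|^2\le v_t/v+C$ at $(\frac12,0)$. The constant depends only on $d$ and on bounds for $a,\nabla a,q,\nabla q,q_t$.*

**Proof.** By local approximation we may take the coefficients smooth. Put
$$
\ell=\log v,\qquad Q=\tfrac12|\nabla\ell|^2-\ell_t,\qquad P=\partial_t-\Delta-(a+2\nabla\ell)\cdot\nabla .
$$
Differentiating the equation for $\ell$ gives
$$
PQ\le-\tfrac1d(\Delta\ell)^2+C(1+|\nabla\ell|^2),\qquad -\Delta\ell=Q+\tfrac12|\nabla\ell|^2+a\cdot\nabla\ell+q .
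$$
Thus $PQ\le-c(Q+|\nabla\ell|^2)^2$ wherever $Q$ is large. The function $\overline Q=K(t^{-1}+(1-|x|^2)^{-2})$ satisfies
$$
P\overline Q\ge-CK^{-1/2}(\overline Q+|\nabla\ell|^2)^2 .
$$
For large $K$, therefore, $Q$ cannot touch $\overline Q$ from below. $\square$

We turn to Lemma 4. Write $h$ for $h(W(t,x))$, so that $h_t\ge0$, and set
$$
I=\int_0^{t_0}\!\!\int\rho W^\gamma\le t_0,\qquad J=\int_1^{t_0}\!\!\int\rho h_t .
$$
We will prove that $J\le\varepsilon I+C_\varepsilon$ for every $\varepsilon>0$, and that $I\le C(1+J)$. Together these bound $I$.

The second inequality comes from invariance under time shifts. This invariance forces the temporal growth rates of $W$ and $1/Z$ to be nearly equal under $\rho$. The idea is in the spirit of the Mermin–Wagner argument, and the implementation resembles a Fisher information estimate.

**Step 1: the region behind the front.** Take $\beta=\beta_0$. The function $h(W(s,x))$ increases with $s$ and vanishes for $s\le\tau(x)$. So (14) and (15) give
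$$
(\partial_t-L-1+h)\overline W\ge\int_0^te^{\beta(t-s)}W(s)\big[h(W(t))-h(W(s))\big]ds\ge hS\ge ch .
$$
Integrate against $Z$. Since $\overline W(0,\cdot)=0$ and $\overline W(t_0,x_0)\le1/(2\beta)$, we get
$$
\int_0^{t_0}\!\!\int\rho h\le C. \tag{17}
$$
The derivative $h'$ is continuous and vanishes on $[0,\frac12]$, and $h>0$ on $(\frac12,1]$. Hence $h_t\le Ch'(W)\le\varepsilon W^\gamma+C_\varepsilon h$ for $t\ge1$. This gives
$$
J\le\varepsilon I+C_\varepsilon. \tag{18}
$$

**Step 2: the two growth rates.** From now on $1\le t\le t_0-1$. Define
$$
\mu=W_t/W,\qquad \nu=-Z_t/Z,\qquad b=\nabla\log W-\nabla\log Z-u .
$$
Apply Lemma 6 to $W$, and to $Z$ with time reversed. It provides $C_1$ such that $M=\mu+C_1$ and $N=\nu+C_1$ satisfy
$$
M,N\ge1,\qquad |b|^2\le C(M+N). \tag{19}
$$
The equations for $W$ and $Z$, and their time derivatives, give
$$
\begin{aligned}
\rho_t&=\nabla\cdot(\rho b)=(M-N)\rho,\\
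\rho(M_t-b\cdot\nabla M)&=\nabla\cdot(\rho\nabla M)-\rho h_t,\\
\rho(N_t-b\cdot\nabla N)&=-\nabla\cdot(\rho\nabla N)-\rho h_t .
\end{aligned}\tag{20}
$$
Both $Z$ and $Z_t$ have Gaussian decay in $x$, so $\rho M$ and $\rho N$ are integrable. Since $\int\rho=1$, their integrals are equal. Pairing the equation $(\partial_t-L-1+h)W_t=-h_tW$ with $Z$ gives
$$
\int\rho N=\int\rho M=C_1+2W_t(t_0,x_0)+\int_t^{t_0}\!\!\int\rho h_t\le C+J. \tag{21}
$$

Let $\Phi=\log(N/M)$. It follows from (20) that
$$
-\partial_t(\rho\Phi)=\nabla\cdot\big(\rho\nabla\log(MN)-\rho b\Phi\big)+\rho\big(|\nabla\log M|^2+|\nabla\log N|^2\big)+\rho h_t\Big(\frac1N-\frac1M\Big).
$$
Multiply by $\chi^2(x/R)$, where $\chi$ is a smooth cutoff, and integrate. The flux $\rho\nabla\log(MN)$ is absorbed by the Cauchy–Schwarz inequality, with an error $O(R^{-2})$. The other flux contributes $O(R^{-1})$, because $|\Phi|+|b\Phi|\le C(M+N)$. Letting $R\to\infty$ and using (21), we obtain
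$$
\int_1^{t_0-1}\!\!\int\rho|\nabla\Phi|^2\le C(1+J). \tag{22}
$$

**Step 3: $N$ rarely exceeds $M$.** Fix $\delta>0$. Let $\psi$ be the continuous function of $\Phi$ that is $0$ for $\Phi\le\delta$, is $1$ for $\Phi\ge2\delta$, and is linear in between. The first line of (20) gives
$$
\int\rho(N-M)\psi^2=2\int\rho\,\psi\,b\cdot\nabla\psi .
$$
The integration by parts is justified by the same cutoff. Where $\psi\ne0$, (19) implies $|b|^2\le C_\delta(N-M)$. The Cauchy–Schwarz inequality and (22) therefore give
$$
\int_1^{t_0-1}\!\!\int\rho(N-M)\psi^2\le C_\delta\int_1^{t_0-1}\!\!\int\rho|\nabla\psi|^2\le C_\delta(1+J). \tag{23}
$$

**Step 4: conclusion.** Let $E=\int_1^{t_0-1}\!\int\rho W^\gamma\mu$. By Lemma 1(3), $W^\gamma\le C\mu W^\gamma+Ch$. So (17) gives $I\le C(1+E)$. Next,
$$
\frac d{dt}\int\rho W^\gamma=\int\rho W^\gamma(\gamma\mu+M-N),\qquad N-M\le(e^{2\delta}-1)M+(N-M)\psi^2 .
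$$
Integrate in time, using (23) and $0\le\int\rho W^\gamma\le1$. This gives
$$
\gamma E\le1+(e^{2\delta}-1)(E+C_1I)+C_\delta(1+J).
$$
For small $\delta$ we deduce $E\le C(1+J)$, and hence $I\le C(1+J)$. Taking $\varepsilon$ small in (18) completes the proof. $\square$

## 6. Proof of Lemma 5

We first improve the rate in Lemma 1(3) to a rate larger than one: for some $\delta>0$,
$$
W(t,x)\le Ce^{(1+\delta)(t-\tau(x))}. \tag{24}
$$
We will choose $\varepsilon$ small, then $s$ large, then $K$ large, so that
$$
\Psi(t,x)=W(t+s,x)-3e^sW(t,x)+KW(t,x)^2\ge0\qquad\text{for }t\ge\varepsilon s .
$$

Let $\varrho=\operatorname{dist}(x,A)$. By (7),
$$
W(\varepsilon s,x)\le C_{\varepsilon,s}\,e^{-c\varrho^2/(\varepsilon s)},\qquad W(\varepsilon s+s,x)\ge c_{\varepsilon,s}\,e^{-C\varrho^2/s},
$$
where $c$ and $C$ do not depend on $\varepsilon$ or $s$. Fix $\varepsilon<c/C$. Then $\Psi(\varepsilon s,x)\ge0$ for large $\varrho$. For the remaining $x$, $W(\varepsilon s,x)$ is bounded below, so the same holds once $K$ is large.

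Suppose $\Psi(t,x)<0$. Then $W(t,x)<3e^s/K$ and $W(t+s,x)<3e^sW(t,x)$. For large $K$, iterating Lemma 1(4) and using Lemma 1(2) shows that $\tau>t+2s$ in $B_{2\sqrt s}(x)$. Thus $v=e^{-t}W$ solves $v_t=Lv$ in $(t-\varepsilon s,t+2s)\times B_{2\sqrt s}(x)$, and $v(t+s,x)\le3v(t,x)$.

The scale-invariant Harnack inequality gives $v\le Cv(t,x)$ in $[t-\varepsilon s/2,t]\times B_{\sqrt s}(x)$, with $C$ independent of $s$. By the Hölder estimate, the oscillation of $v$ in $[t-1,t]\times B_1(x)$ is at most $Cs^{-a}v(t,x)$ for some $a>0$. For large $s$, the interior gradient estimate gives $|\nabla W|\le W/2$ at $(t,x)$. Consequently
$$
(\partial_t-L-1)\Psi=K(W^2-2|\nabla W|^2)\ge0\qquad\text{wherever }\Psi<0 .
$$
The maximum principle gives $\Psi\ge0$.

It follows that $W(t+s,x)\ge2e^sW(t,x)$ whenever $t\ge\varepsilon s$ and $W(t,x)\le e^s/K$. By Lemma 1(3), the last condition holds for $t\le\tau(x)-C$. Iteration and monotonicity in time give (24), with $e^{\delta s}=2$.

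Now let $m=\inf_{\partial O}\tau$ and $R=\operatorname{dist}(x,\partial O)$. For small $\lambda>0$, the function
$$
(t,y)\mapsto C\exp\big((1+\delta)(t-m)+\lambda(\langle y-x\rangle-R)\big)
$$
is a supersolution of $v_t=Lv+v$. It dominates $W$ on $\partial O$ by (24), and $W_0=0$ in $O$. Hence it dominates $W$ in $O$. Evaluating at $(\tau(x),x)$ proves the lemma. $\square$

## 7. Proof of Theorem 2

By (12), it remains to show that $X(t)=m(t)+O(1)$, where $m(t)=c_*t-\frac3{2\lambda_*}\log t$. This concerns only the single equation for $W$. We adapt the self-similar barriers of Hamel, Nolen, Roquejoffre and Ryzhik [9, 10] to a periodic flow.

Let $\phi_\lambda$ be the positive eigenfunction for $k(\lambda)$, normalized smoothly in $\lambda$. Then $E_\lambda=e^{k(\lambda)t-\lambda x_1}\phi_\lambda$ solves $v_t=Lv+v$. With $E=E_{\lambda_*}$,
$$
(\partial_t-L-1)(Ev)=E(\partial_t-\mathcal L)v,\qquad \mathcal L=L+2\nabla\log E\cdot\nabla .
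$$
The operator $\mathcal L$ has periodic coefficients. Since $k'(\lambda_*)=c_*$, differentiation in $\lambda$ shows that
$$
(\partial_t-\mathcal L)(x_1-c_*t+\chi_1)=0,\qquad \chi_1=-\partial_\lambda\log\phi_\lambda\big|_{\lambda_*}.
$$
Let $\Sigma>0$ be the mean of $|e_1+\nabla\chi_1|^2$ under the invariant density of $\mathcal L$ on the torus. Let $\chi_2$ be a periodic solution of $\mathcal L\chi_2=\Sigma-|e_1+\nabla\chi_1|^2$.

Put $\xi=x_1+\chi_1-m(t)$ and $\zeta=\xi/\sqrt t$. To a profile $G(t,\xi)$ associate $v=t^{-3/2}(G+\chi_2G_{\xi\xi})$. Then
$$
Ev=e^{-\lambda_*\xi}\,e^{\lambda_*\chi_1}\phi_{\lambda_*}\,(G+\chi_2G_{\xi\xi}), \tag{25}
$$
$$
t^{3/2}(\partial_t-\mathcal L)v=G_t-\Sigma G_{\xi\xi}-\frac3{2t}G+O\Big(\frac{|G_\xi|+|G_{\xi\xi}|}t+|G_{\xi\xi\xi}|+|G_{\xi\xi\xi\xi}|+|G_{t\xi\xi}|\Big). \tag{26}
$$

Let $\Gamma(\zeta)=\zeta e^{-\zeta^2/4\Sigma}$ and $\mathcal M=-\Sigma\partial_\zeta^2-\frac\zeta2\partial_\zeta-\frac32$. Then $\mathcal M\Gamma=-\Gamma/2$. Choose a smooth $\Theta>0$ on $[0,\infty)$ with $\mathcal M\Theta(0)>0$ and $\Theta=\zeta^{-4}$ for large $\zeta$. Since $\mathcal M\zeta^{-4}\sim\frac12\zeta^{-4}$ at infinity, for large $K_1$ we have
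$$
\mathcal M(\Theta-K_1\Gamma)\ge c(1+\zeta)^{-4}\qquad\text{on }[0,\infty).
$$
Take $G_\pm=\sqrt t\,\Gamma(\zeta)\pm K(\Theta-K_1\Gamma)(\zeta)$, and let $v_\pm$ be the associated functions. By (26), in $\{\xi\ge0\}$,
$$
\pm t^{5/2}(\partial_t-\mathcal L)v_\pm\ge(cK-C-CKt^{-1/2})(1+\zeta)^{-4}.
$$
Fix $K$ large, and then $t_1$ large, so that the right side is nonnegative for $t\ge t_1$.

We have $\partial_\xi^2G_\pm=O(t^{-1/2}(1+\zeta)^{-4})$. Increasing $t_1$, we get for $t\ge t_1$ and $\xi\ge0$ that
$$
ce^{-\lambda_*\xi}(1+\zeta)^{-4}\le Ev_+,\qquad |Ev_\pm|\le C(1+\xi)e^{-\lambda_*\xi}.
$$
Also $v_-<0$ on $\{\xi=0\}$, and $v_-(t_1,\cdot)<0$ for large $\xi$.

Since $W\le1$ and $W(t_1,\cdot)$ has Gaussian decay as $x_1\to+\infty$, comparison gives $W\le CEv_+$ in $\{\xi\ge0,\ t\ge t_1\}$. For small $\varepsilon$ we have $\varepsilon Ev_-\le\frac12$, so its positive part is a subsolution of the equation for $W$. It also lies below $W$ at time $t_1$. Hence $W\ge\varepsilon Ev_-$ in the same region.

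By (25), for large $t$,
$$
W<\tfrac12\ \text{ where }\xi\ge C,\qquad W\ge c\ \text{ where }\xi=K\Theta(0)+1 .
$$
The first inequality gives $X(t)\le m(t)+C$. The second, with (13) and (11), gives $X(t)\ge m(t)-C$. $\square$
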